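\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Acyclicity and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Gz}{{\cal G}_0}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Pw}{{\cal P}(\omega )}
\newcommand{\bormxi}{{\bf\Pi}^{0}_{\xi}}
\newcommand{\pf}[1]{\noindent {\bf #1}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\head}[1]{\noindent\underline{\bf #1}\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 54H05, 05C15}

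\ufootnote{{\it Keywords and phrases.}~acyclic, basis, Borel chromatic number, reduction, rigid}

\noindent {\bf Abstract.} The Kechris-Solecki-Todor\v cevi\'c dichotomy maps a fixed graph $\Gz$ homomorphically into every analytic graph of uncountable Borel chromatic number. Lecomte showed that the homomorphism can be made a reduction for subgraphs of potentially $F_\sigma$ acyclic graphs, and asked whether acyclicity alone is enough. We prove that it is not, and that no small or simple family of graphs can take the place of $\Gz$. We construct a Borel acyclic graph of uncountable Borel chromatic number which is hereditarily rigid: every Borel homomorphism from an induced Borel subgraph into the whole graph is the identity outside a set having a Borel countable coloring. As a consequence of the construction, the Borel acyclic graphs of uncountable Borel chromatic number have no antichain basis, no basis of size less than the continuum, and no basis of bounded potential complexity, even for Borel reducibility. Moreover, containing an induced copy of $\Gz$ is a ${\bf\Sigma}^1_2$-complete property of these graphs.

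\section{Introduction}

$\bullet$ A {\bf graph} is a symmetric irreflexive relation. Let $F$ and $G$ be graphs on Polish spaces $X$ and $Y$. A map $f\! :\! X\to Y$ is a {\bf homomorphism} from $F$ into $G$ if $(x,y)\in F$ implies $\big( f(x),f(y)\big)\in G$. It is a {\bf reduction} if the converse implication also holds. We write $F\leq_BG$ if there is a Borel reduction, and $F\sqsubseteq_cG$ if there is an injective continuous one.

If $B\subseteq X$ is Borel, then $F\vert B:=F\cap B^2$ is the induced subgraph, and $B$ is given a finer Polish topology when needed. We say that $B$ is $F$-{\bf small} if it is a countable union of Borel sets containing no edge of $F$. We say that $F$ is {\bf large} if $X$ is not $F$-small, that is, if $F$ has uncountable Borel chromatic number.

Fix $s_n\in 2^n$, for $n\in\omega$, such that every finite binary sequence is an initial segment of some $s_n$, and put
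$$\Gz :=\big\{\big( s_n\varepsilon\gamma ,s_n(1-\varepsilon )\gamma\big)\mid n\in\omega\ \wedge\ \varepsilon\in 2\ \wedge\ \gamma\in 2^\omega\big\} .$$

\begin{thm} \label{KST} (Kechris, Solecki, Todor\v cevi\'c [K-S-T]) An analytic graph $F$ on a Polish space is large if and only if there is a continuous homomorphism from $\Gz$ into $F$.\end{thm}

\noindent $\bullet$ Much work has gone into improving this homomorphism. In general it cannot be made injective (see [L1], and [L-Z] for infinitely many incompatible examples). Reductions behave no better: Lecomte and Miller proved in [L-M] that the large analytic graphs have no antichain basis for $\leq_B$.

All the known results for acyclic graphs go in the opposite direction. If $F$ is acyclic, then the homomorphism can be made injective ([K-S-T]). If $F$ is also locally countable, then it can be made an injective reduction (Miller, see [L1]). The strongest result of this kind is part of Theorem 1.8 in [L2]. In its statement, a relation is {\bf potentially} in a Borel class $\bf\Gamma$, or $\mbox{pot}({\bf\Gamma})$, if it belongs to $\bf\Gamma$ once the Polish topology of the underlying space has been suitably refined.

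\begin{thm} \label{Lec} (Lecomte) If a large analytic graph $F$ is contained in a $\mbox{pot}(F_\sigma )$ acyclic graph, then $\Gz\sqsubseteq_cF$.\end{thm}

In Section 2 of [L2], Lecomte asks whether this is true for all acyclic graphs. Behind this question lies the basis problem for large acyclic graphs.

\begin{defi} Let $\leq$ be a quasi-order on a class $\cal C$. A subclass $\cal B$ is a {\bf basis} for $\cal C$ if each member of $\cal C$ is above some member of $\cal B$. It is an {\bf antichain} if no two distinct members of $\cal B$ are comparable.\end{defi}

\noindent $\bullet$ We answer the question and the basis problem negatively. Our main result is the following.

\begin{thm} \label{main} There is a Borel acyclic graph $\GG$ on $2^\omega$, containing $\Gz$, with the following property. Let $F$ be an analytic graph on a Polish space $X$, $f$ be a Borel reduction of $F$ to $\GG$, and $g$ be a Borel homomorphism from $F$ into $\GG$. Then the set $\{ x\in X\mid f(x)\not= g(x)\}$ is $F$-small.\end{thm}

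In particular, if $B\subseteq 2^\omega$ is Borel, then every Borel homomorphism from $\GG\vert B$ into $\GG$ is the identity outside a $\GG$-small set. Definability is essential here, since the axiom of choice gives a homomorphism from $\GG$ onto a single edge.

\begin{cor} \label{below} (a) No large analytic graph having a Borel homomorphism into $\Gz$ is Borel reducible to $\GG$. In particular, $\Gz\not\leq_B\GG$.\smallskip

\noindent (b) If $F\leq_B\GG$ is large and analytic, then there is a Borel set $B$ such that $F\vert B$ is large and there is no Borel homomorphism from $F$ into $F\vert B$.\smallskip

\noindent (c) There is a family $(C_t)_{t\in 2^\omega}$ of compact sets such that each $\GG\vert C_t$ is large, and no large analytic graph is Borel reducible to both $\GG\vert C_t$ and $\GG\vert C_{t'}$ when $t\not= t'$.\smallskip

\noindent (d) For $P\subseteq 2^\omega$ Borel, the set $C_P:=\bigcup_{t\in P}C_t$ is Borel. If $P,Q$ are Borel, then there is a Borel homomorphism from $\GG\vert C_P$ into $\GG\vert C_Q$ if and only if $P\subseteq Q$.\end{cor}

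Part (a) answers Lecomte's question. Orienting $\GG$ lexicographically, we also get a counterexample for oriented graphs. Part (d) is an analogue, for homomorphisms of acyclic graphs, of the theorem of Adams and Kechris on countable Borel equivalence relations ([A-K]).\bigskip

\noindent $\bullet$ Our construction can also force a prescribed graph into all the large induced subgraphs.\bigskip

\pf{Notation.} We set $V:=\omega\times 2^\omega$, and call $c$ the {\bf color} of $(c,\gamma )\in V$. We denote by $\KK$ the graph on $V$ joining any two points of different colors. Note that any graph with a Borel countable coloring is Borel isomorphic to a subgraph of $\KK$.

\begin{thm} \label{general} With each graph $K\subseteq\KK$ one can associate a graph $\GG_K\supseteq\Gz$ on $2^\omega$ such that the following hold.\smallskip

\noindent (1) If $K$ is Borel (resp., analytic), then so is $\GG_K$.\smallskip

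\noindent (2) Each cycle of $\GG_K$ lies in an induced copy of $K$. In particular, $\GG_K$ is acyclic if $K$ is.\smallskip

\noindent (3) If $F\leq_B\GG_K$ is large and analytic, then $K\sqsubseteq_cF$.\smallskip

\noindent (4) If $K\not=\emptyset$, then $\GG_K$ has the property stated in Theorem \ref{main}.\end{thm}

Theorem \ref{main} is the case where $K$ consists of a single edge. Other choices of $K$ give the last two parts of the next result.

\begin{cor} \label{nobasis} Let $\cal C$ be the class of large Borel acyclic graphs, or that of large analytic acyclic graphs. Let $\leq$ be a quasi-order containing $\sqsubseteq_c$ and contained in $\leq_B$, and $\cal B$ be a basis for $\cal C$. Then\smallskip

(a) $\cal B$ is not an antichain,\smallskip

(b) $\cal B$ has size at least continuum,\smallskip

(c) for each countable ordinal $\xi\geq 1$, some member of $\cal B$ is not $\mbox{pot}(\bormxi )$,\smallskip

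(d) in the analytic case, some member of $\cal B$ is not Borel.\smallskip

\noindent The same is true if the word ``acyclic'' is deleted.\end{cor}

Part (a) extends the theorem of Lecomte and Miller to acyclic graphs. As far as we know, (c) and (d) are new even when cycles are allowed.\bigskip

\noindent $\bullet$ One might still hope to replace the $F_\sigma$ assumption in Theorem \ref{Lec} with a simple necessary and sufficient condition. For a Borel family of graphs, the set of parameters for which $\Gz$ is reducible to the corresponding graph is ${\bf\Sigma}^1_2$, by counting quantifiers. This bound is attained.

\begin{thm} \label{complete} Let $P\subseteq 2^\omega$ be ${\bf\Sigma}^1_2$. There is a Borel set $H\subseteq 2^\omega\times (2^\omega\times 2^\omega )^2$ such that, for each $p\in 2^\omega$, the section $H_p$ is a large acyclic graph and
$$p\in P\ \Leftrightarrow\ \Gz\sqsubseteq_cH_p\ \Leftrightarrow\ \Gz\leq_BH_p.$$\end{thm}

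Todor\v cevi\'c and Vidny\'anszky obtained in [T-V] an anti-basis theorem for graphs of infinite Borel chromatic number, by showing that finite Borel colorability is ${\bf\Sigma}^1_2$-complete. Largeness is only analytic in the codes, so we cannot argue in this way. Here the complexity result is a consequence of the construction.\bigskip

\noindent $\bullet$ The idea is to add a new edge inside each homomorphic copy of $\Gz$. With the axiom of choice, rigid objects are often built by such a diagonalization (see for instance [D-M]). In order to stay Borel, we let each new edge encode the requirement it was added for. This principle is that of Horowitz and Shelah in [H-S], where it gives a Borel maximal eventually different family.

Two difficulties are specific to our problem. The new edges must not close any cycle, and they create new copies of $\Gz$, which have to be treated too. We avoid a recursion by isolating a Borel property of pairs, {\it tameness}, which holds for the edges of $\Gz$ and for all the new edges. Any copy of $\Gz$ made of tame pairs contains a configuration that we call a {\it ladder}, and we add edges to all the ladders at once. Each ladder comes with a counting function. Cycles are excluded by looking at a ladder whose counting function grows as slowly as possible.\bigskip

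\noindent $\bullet$ Section 2 introduces tame pairs and ladders. In Section 3, we define the graphs $\GG_K$ and study their cycles. Section 4 completes the proofs of Theorems \ref{main} and \ref{general}. The corollaries and Theorem \ref{complete} are proved in Section 5.

\section{Tame pairs and ladders}

\head{Basic facts and notions}

Our reference for descriptive set theory is [K]. Besides Theorem \ref{KST}, we use three facts from [K-S-T]: the graph $\Gz$ is acyclic, its connected components are the classes of eventual equality, and no non-meager Borel set is $\Gz$-small. As $s_0$ is the empty sequence, $\Gz$ has no isolated vertex.\bigskip

\pf{Notation.} For sequences, $\subseteq$ means ``is an initial segment of'', and $N_s:=\{\alpha\in 2^\omega\mid s\subseteq\alpha\}$. For sets of integers, $\subseteq^*$ and $=^*$ denote inclusion and equality modulo a finite set. We give $\Pw$ its usual compact topology. For $x,y,z\in 2^\omega$, we set
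$$\begin{array}{ll}
\Delta (x,y) & :=\{ n\in\omega\mid x(n)\not= y(n)\} ,\qquad\delta (x,y):=\min\Delta (x,y)\ \mbox{ if }x\not= y,\cr
A_z & :=\{ n\in\omega\mid s_n\subseteq z\} ,\cr
Z(x,y) & :=\{ z\in 2^\omega\mid\forall m\in\omega\ \ \exists n\in\Delta (x,y)\ \ z\vert m\subseteq s_n\} .
\end{array}$$
So each coordinate $n$ is placed at the node $s_n$ of the binary tree. The set $A_z$ consists of the coordinates placed along $z$, and $Z(x,y)$ is the set of branches at which the differences between $x$ and $y$ accumulate. If $z$ is a finite or infinite binary sequence of length at least $m$, then we put
$$c_z(x,m):=\mbox{Card}\{ i<m\mid s_i\subseteq z\ \wedge\ x(i)\not= z(i)\} .$$
This number is non-decreasing in $m$, and depends only on $z\vert m$ and $x\vert m$. For $z\in 2^\omega$, it counts the elements of $\Delta (x,z)\cap A_z$ below $m$.

\begin{lem} \label{Z} (a) If $z\notin Z(x,y)$, then $\Delta (x,y)\cap A_z$ is finite, and $c_z(x,.)-c_z(y,.)$ is bounded.\smallskip

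\noindent (b) $Z(x,y)\subseteq Z(x,x')\cup Z(x',y)$.\smallskip

\noindent (c) If $\Delta (x,y)$ is finite, then $Z(x,y)=\emptyset$.\end{lem}

\pf{Proof.} If $n\in A_z$ and $n\geq m$, then $z\vert m\subseteq s_n$, which gives (a). Part (b) follows from the inclusion $\Delta (x,y)\subseteq\Delta (x,x')\cup\Delta (x',y)$. For (c), note that $z\vert m\subseteq s_n$ implies $n\geq m$.\eop

\begin{defi} Let $x\not= y$ be in $2^\omega$, and $\delta :=\delta (x,y)$. The ordered pair $(x,y)$ is {\bf tame} if\smallskip

\noindent (T1) $s_\delta =x\vert\delta$, and $y\vert (\delta +1)\subseteq s_n$ for each $n\in\Delta (x,y)\setminus\{\delta\}$,\smallskip

\noindent (T2) for each $p\in\omega$ there is $m\in\omega$ such that $c_{s_n}(x,m)\geq p$ and $c_{s_n}(y,m)\geq p$ whenever $n\in\Delta (x,y)$ and $n\geq m$.\smallskip

\noindent If (T2) holds, then $\mu (x,y,p)$ denotes the least such $m$.\end{defi}

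\pf{Remarks.} (a) The set of tame pairs and the function $\mu$ are Borel. Any $m\geq\mu (x,y,p)$ is also a witness for (T2).\smallskip

\noindent (b) Condition (T2) is symmetric in $x$ and $y$. So is (T1) if $\Delta (x,y)$ is a singleton. The edges of $\Gz$ are tame in both directions.\smallskip

\noindent (c) If $(x,y)$ or $(y,x)$ is tame, then $s_\delta =x\vert\delta =y\vert\delta$, and $s_\delta\subseteq s_n$ for each $n\in\Delta (x,y)$.

\begin{lem} \label{T2} Assume that $c_z(x,.)$ and $c_z(y,.)$ are unbounded for each $z\in Z(x,y)$. Then (T2) holds.\end{lem}

\pf{Proof.} Suppose that (T2) fails at $p$. For each $m$, choose $n_m\geq m$ in $\Delta (x,y)$ such that $c_{s_{n_m}}(x,m)<p$ or $c_{s_{n_m}}(y,m)<p$. By symmetry, we may assume that the first inequality holds for infinitely many $m$. Along a subsequence of these $m$, the $s_{n_m}$ converge to some $z\in 2^\omega$, and $z\in Z(x,y)$. Given $l\in\omega$, take $m\geq l$ in this subsequence with $z\vert l\subseteq s_{n_m}$. Then $c_z(x,l)=c_{s_{n_m}}(x,l)\leq c_{s_{n_m}}(x,m)<p$. So $c_z(x,.)$ is bounded, a contradiction.\eop

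\head{Ladders}

\pf{Notation.} If $M\subseteq\omega$ is nonempty, then $M^-:=M\setminus\{\min M\}$. For any $M\subseteq\omega$ and $k\in\omega$, we set $M_k:=\{ j\in M\mid j\geq k\}$.

\begin{defi} Let $\psi\! :\!\Pw\to 2^\omega$ be continuous, and $(d_k)_{k\in\omega}$ be a strictly increasing sequence of integers. We set
$$w:=\psi (\emptyset ),\qquad\kappa (m):=\mbox{Card}\{ k\in\omega\mid d_k<m\} ,\qquad D(M):=\Delta\big(\psi (M),\psi (M^-)\big) .$$
We say that $\psi$ is a {\bf ladder} if, for each nonempty $M\subseteq\omega$ and $k:=\min M$,\smallskip

\noindent (L1) $d_k\in A_w$, $\psi (M)\not= w$ and $\delta\big(\psi (M),w\big) =d_k$,\smallskip

\noindent (L2) if $n\in D(M)\setminus\{ d_k\}$, then $s_n$ extends $w\vert (d_k+1)$ when $k$ is even, and $s_n$ extends $\psi (M)\vert (d_k+1)$ when $k$ is odd,\smallskip

\noindent (L3) if $n\in D(M)$ and $d_{k+1}\leq m\leq n$, then $c_{s_n}\big(\psi (M),m\big)\geq\kappa (m)$ and $c_{s_n}\big(\psi (M^-),m\big)\geq\kappa (m)$.\smallskip

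\noindent The point $w$ is the {\bf center} of $\psi$, and the pairs $\{\psi (M),\psi (M^-)\}$ are its {\bf rungs}.\end{defi}

By (L1), the sequence $(d_k)$ is determined by $\psi$. We write $w_\psi$ and $\kappa_\psi$ when several ladders are involved. The conditions above define a closed set of pairs $\big(\psi ,(d_k)\big)$ in $C(\Pw ,2^\omega )\times\omega^\omega$. So the set $\cal L$ of ladders is a Polish space.

\begin{lem} \label{ladder} Let $\psi$ be a ladder, and $M,M'\subseteq\omega$.\smallskip

\noindent (a) If $k=\min M$, then $\min D(M)=d_k$. Moreover, if $n\in D(M)$, then $s_n$ extends $w\vert d_k$ and does not extend $w\vert d_{k+1}$.\smallskip

\noindent (b) An integer is in $\Delta\big(\psi (M),w\big)$ if and only if it is in $D(M_k)$ for an odd number of $k\in M$.\smallskip

\noindent (c) If $M$ has finitely many even elements, then $\Delta\big(\psi (M),w\big)\cap A_w=^*\{ d_k\mid k\in M\}$.\smallskip

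\noindent (d) If $z\in Z\big(\psi (M),\psi (M')\big)$ and $z\not= w$, then $c_z\big(\psi (M),.\big) -\kappa$ and $c_z\big(\psi (M'),.\big) -\kappa$ are bounded below.\end{lem}

\pf{Proof.} (a) By (L1), $\psi (M^-)$ extends $w\vert d_{k+1}$, so that $\min D(M)=d_k$. By (L1) and (L2), $s_n$ extends $w\vert d_k$. If $s_n$ extended $w\vert d_{k+1}$, then we would have $c_{s_n}\big(\psi (M^-),d_{k+1}\big) =0$, whereas $\kappa (d_{k+1})=k+1$. This would contradict (L3).\medskip

\noindent (b) The sequence $\big(\psi (M_k)\big)_{k\in\omega}$ starts at $\psi (M)$ and converges to $w$. Its $k$-th step changes the coordinates in $D(M_k)$ if $k\in M$, and changes nothing otherwise. By (a), each coordinate is changed finitely many times.\medskip

\noindent (c) If $k\in M$ is odd, then $D(M_k)\cap A_w=\{ d_k\}$, by (L1) and (L2). If $k\in M$ is even, then $D(M_k)\cap A_w$ is finite, by (a). Now apply (b).\medskip

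\noindent (d) Choose $q$ such that $z$ does not extend $w\vert d_q$, and consider the finite sequence
$$\psi (M)=\psi (M_0),\ \psi (M_1),\ \dots ,\ \psi (M_q),\ \psi (M'_q),\ \dots ,\ \psi (M'_1),\ \psi (M'_0)=\psi (M').$$
By Lemma \ref{Z}.(b), there are two consecutive terms $x,y$ with $z\in Z(x,y)$. They are not the two middle terms, since (a) and (b) show that $s_n$ extends $w\vert d_q$ for each $n\in\Delta\big(\psi (M_q),\psi (M'_q)\big)$. So any such $x,y$ form a rung $\{\psi (N),\psi (N^-)\}$. Let $k:=\min N$ and $m\geq d_{k+1}$. There is $n\in D(N)$ with $z\vert m\subseteq s_n$, so (L3) gives $c_z(x,m)=c_{s_n}(x,m)\geq\kappa (m)$, and similarly for $y$.

Thus $c_z(x,.)-\kappa$ and $c_z(y,.)-\kappa$ are bounded below for any consecutive terms with $z\in Z(x,y)$. For the other consecutive terms, $c_z(x,.)-c_z(y,.)$ is bounded, by Lemma \ref{Z}.(a). So the property holds for all the terms of the sequence.\eop

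\head{Finding ladders}

We say that a Borel map $\varphi\! :\! 2^\omega\to 2^\omega$ is {\bf tame} if, for each $(\alpha ,\beta )\in\Gz$, one of the pairs $\big(\varphi (\alpha ),\varphi (\beta )\big)$, $\big(\varphi (\beta ),\varphi (\alpha )\big)$ is tame. The next result finds a ladder in the range of any tame map. It deals with a second map at the same time, which will be needed for rigidity.

\begin{thm} \label{find} Let $\varphi ,\varphi'$ be tame maps. There is $\theta\! :\!\Pw\to 2^\omega$ continuous such that $\psi :=\varphi\circ\theta$ is a ladder, and $\psi':=\varphi'\circ\theta$ satisfies one of the following:\smallskip

(i) $\psi'$ is a ladder,\smallskip

(ii) if $M,M'\subseteq\omega$ are infinite, $\min M$ is even, $\min M<\min M'$ and $\min M^-\not=\min M'$, then neither $\big(\psi'(M),\psi'(M')\big)$ nor $\big(\psi'(M'),\psi'(M)\big)$ is tame.\end{thm}

\pf{Proof.} We denote by $\alpha^n$ the sequence obtained from $\alpha$ by changing its $n$-th coordinate. For $n,p\in\omega$ and $\eta\in\{\varphi ,\varphi'\}$, consider the following two Borel functions of $\alpha\in N_{s_n}$: the truth value of ``$\big(\eta (\alpha ),\eta (\alpha^n)\big)$ is tame'', and the integer $\mu\big(\eta (\alpha ),\eta (\alpha^n),p\big)$. By 8.38 in [K], there is a dense $G_\delta$ set $Y\subseteq 2^\omega$ such that the restrictions to $Y$ of $\varphi$, of $\varphi'$ and of all these functions are continuous. We may assume that $Y$ is invariant under finite changes. Write $Y=\bigcap_{k\in\omega}O_k$, where the $O_k$ are dense open and decreasing.

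Say that $\alpha\in Y\cap N_{s_n}$ is $n$-{\bf positive} if $\big(\varphi (\alpha ),\varphi (\alpha^n)\big)$ is tame, and $n$-{\bf exceptional} if in addition $\big(\varphi'(\alpha ),\varphi'(\alpha^n)\big)$ is not tame. Both properties are relatively clopen in $Y$. If $\alpha\in Y\cap N_{s_n}$, then $\alpha$ or $\alpha^n$ is $n$-positive. We distinguish two cases.\medskip

\noindent {\bf Case 1} There is $u_0\in 2^{<\omega}$ such that there is no $n$-exceptional point when $u_0\subseteq s_n$.\smallskip

\noindent {\bf Case 2} There is no such sequence. We then put $u_0:=\emptyset$.\medskip

\noindent $\bullet$ We construct finite sequences $u_k$ and integers $n_k$. Given $u_k$, choose $n_k$ with $u_k\subseteq s_{n_k}$, and an $n_k$-positive point $\beta$. In Case 2, if $k$ is even, we choose $n_k$ and $\beta$ so that $\beta$ is $n_k$-exceptional. Let $u\subseteq\beta$ be such that $\vert u\vert >n_k$ and all the points of $Y\cap N_u$ are $n_k$-positive, and $n_k$-exceptional if $\beta$ is. Let $u':=u$ if $k$ is odd, and let $u'$ be $u$ with its $n_k$-th coordinate changed if $k$ is even. Finally, extend $u'$ to a sequence $u_{k+1}$ such that $N_v\subseteq O_k$ for each $v$ obtained from $u_{k+1}$ by changing some of the coordinates $n_0,\dots ,n_k$. This is possible since $O_k$ is dense open and there are finitely many such $v$.

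For $M\subseteq\omega$, let $\alpha_M$ be obtained from $\bigcup_{k\in\omega}u_k$ by changing the coordinates $n_k$ with $k\in M$. The map $M\mapsto\alpha_M$ is continuous and takes values in $Y$. So $\chi (M):=\varphi (\alpha_M)$ and $\chi'(M):=\varphi'(\alpha_M)$ define continuous maps.

Assume that all the elements of $N\subseteq\omega$ are greater than $k$. Then $\alpha_N\in Y\cap N_{u_{k+1}}$ and $\alpha_{N\cup\{ k\}}=(\alpha_N)^{n_k}$. Therefore
$$\big(\chi (N),\chi (N\cup\{ k\} )\big)\mbox{ is tame if }k\mbox{ is odd,}\qquad\big(\chi (N\cup\{ k\} ),\chi (N)\big)\mbox{ is tame if }k\mbox{ is even.}\eqno (*)$$
In Case 1, $(*)$ also holds for $\chi'$. In Case 2, the pair formed by $\chi'(N)$ and $\chi'(N\cup\{ k\} )$ is tame in at least one direction, and $\big(\chi'(N\cup\{ k\} ),\chi'(N)\big)$ is not tame if $k$ is even.

By compactness and continuity, there is an integer $\mu_k(p)$ bounding $\mu\big(\eta (N),\eta (N\cup\{ k\} ),p\big)$ for all such $N$ and for $\eta\in\{\chi ,\chi'\}$.\medskip

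\noindent $\bullet$ We now pass to a subsequence. For $\eta\in\{\chi ,\chi'\}$, put $e^\eta (k):=\delta\big(\eta (\emptyset ),\eta (\{ k\} )\big)$. By continuity, $e^\eta (k)$ tends to infinity. So we can choose $k_0<k_1<\dots$, with $k_j$ of the same parity as $j$, such that the following hold for each $j$ and each $\eta\in\{\chi ,\chi'\}$:\smallskip

(1) $e^\eta (k_{j+1})>e^\eta (k_j)$, and $e^\eta (k_{j+1})\geq\mu_{k_i}(j+2)$ for each $i\leq j$,\smallskip

(2) if all the elements of $N$ are at least $k_{j+1}$, then $\eta (N\cup\{ k_j\} )$ extends $\eta (\{ k_j\} )\vert\big( e^\eta (k_j)+1\big)$.\smallskip

\noindent Indeed, once $k_0,\dots ,k_j$ are fixed, any large enough $k_{j+1}$ satisfies (1) and (2). We set $\theta (M):=\alpha_{\{ k_j\mid j\in M\}}$, $d_j:=e^\chi (k_j)$ and $d'_j:=e^{\chi'}(k_j)$.

Let us check that $\psi$ is a ladder. Condition (L1) comes from (2) and from Remark (c) applied to $\chi (\emptyset )$ and $\chi (\{ k_j\} )$. It implies that $\min D(M)=d_{\min M}$, so that (L2) follows from $(*)$ and (T1). For (L3), let $i:=\min M$, $n\in D(M)$ and $d_{i+1}\leq m\leq n$. Let $j\geq i+1$ be maximal with $d_j\leq m$. Then $\kappa (m)\leq j+1$, and $m\geq d_j\geq\mu_{k_i}(j+1)$ by (1). Thus both $c_{s_n}\big(\psi (M),m\big)$ and $c_{s_n}\big(\psi (M^-),m\big)$ are at least $j+1$, as required. In Case 1, the same argument shows that $\psi'$ is a ladder.\medskip

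\noindent $\bullet$ It remains to prove (ii) in Case 2. Put $w':=\psi'(\emptyset )$ and $D'(N):=\Delta\big(\psi'(N),\psi'(N^-)\big)$. As above, $\psi'$ satisfies (L1) with $(d'_j)$, and $\min D'(N)=d'_{\min N}$. By Remark (c), $s_n$ extends $w'\vert d'_{\min N}$ for each $n\in D'(N)$. The proof of Lemma \ref{ladder}.(b) also applies to $\psi'$.

Let $M,M'$ be as in (ii), and $d:=d'_{\min M}$. The pair $\big(\psi'(M^-),\psi'(M)\big)$ is tame and the reversed pair is not. By Remark (b), $E_0:=D'(M)\setminus\{ d\}$ is nonempty. By (T1), $s_n$ extends $\psi'(M)\vert (d+1)$ for each $n\in E_0$.

The set $E_1:=\Delta\big(\psi'(M^-),\psi'(M')\big)$ is nonempty, by (L1), since $\min M^-\not=\min M'$. It is covered by sets $D'(N)$ with $\min N>\min M$. So $s_n$ extends $w'\vert (d+1)=\psi'(M')\vert (d+1)$ for each $n\in E_1$.

The sequences $\psi'(M)\vert (d+1)$ and $\psi'(M')\vert (d+1)$ are distinct. Hence $\{ d\}$, $E_0$ and $E_1$ are pairwise disjoint, and their union is $\Delta\big(\psi'(M),\psi'(M')\big)$. The set $E_0$ shows that (T1) fails in one direction, and $E_1$ shows that it fails in the other.\eop

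\section{The construction}

\head{Coding in a ladder}

\pf{Notation.} For $s\in 2^{<\omega}$, let $\nu (s)$ be the integer whose binary expansion is $1s$. For $t\in 2^\omega$ and $j\in\omega$, we put $i^t_j:=\nu (t\vert j)^2$, and $S_t:=\{ i^t_j\mid j\in\omega\}$. If $t\not= t'$, then $S_t\cap S_{t'}$ is finite. As the gaps between squares tend to infinity, we get
$$t\not= t'\ \Rightarrow\ \forall C\in\omega\ \ \{ (i,i')\in S_t\times S_{t'}\mid\vert i-i'\vert\leq C\}\mbox{ is finite.}\eqno (**)$$

\noindent $\bullet$ Fix a bijection $\langle .,.\rangle\! :\!\omega^2\to\omega$, and define $\sigma\! :\! V\to 2^\omega$ by $\sigma (c,\gamma )(\langle p,q\rangle ):=(0^c1\gamma )(p)$. This map is continuous, and $\sigma (u)$, $\sigma (v)$ differ infinitely often if $u\not= v$.\medskip

\noindent $\bullet$ For $t\in 2^\omega$ and $v\in V$ of color $c$, we set
$$M(t,v):=\{ 4c\}\cup\{ 4i+1+2\varepsilon_i\mid i\geq c\} ,\quad\mbox{ where }\ \varepsilon_i:=\left\{\begin{array}{ll}\sigma (v)(j) & \mbox{if }i=i^t_j,\cr 0 & \mbox{if }i\notin S_t.\end{array}\right.$$
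This set depends continuously on $(t,v)$. Its only even element is its minimum $4c$, and it contains exactly one of $4i+1$, $4i+3$ for each $i\geq c$.\medskip

\noindent $\bullet$ For a ladder $\psi$ and $t\in 2^\omega$, we define
$$J_{\psi ,t}(v):=\psi\big( M(t,v)\big) ,\qquad W_{\psi ,t}:=\{ d_{4i+1},d_{4i+3}\mid i\in S_t\}\subseteq A_w.$$

\begin{lem} \label{code} Let $u\not= v$ be in $V$, $x:=J_{\psi ,t}(u)$ and $y:=J_{\psi ,t}(v)$.\smallskip

\noindent (a) The function $c_w(x,.)-\kappa /4$ is bounded.\smallskip

\noindent (b) The set $\Delta (x,y)\cap A_w$ is infinite, and $\Delta (x,y)\cap A_w\subseteq^*W_{\psi ,t}$. In particular, $J_{\psi ,t}$ is injective.\smallskip

\noindent (c) If the color of $u$ is smaller than that of $v$, then $(x,y)$ is tame.\end{lem}

\pf{Proof.} We put $M:=M(t,u)$ and $M':=M(t,v)$.\medskip

\noindent (a) By Lemma \ref{ladder}.(c), $c_w(x,m)$ is, up to a bounded error, the number of $k\in M$ with $d_k<m$, that is, with $k<\kappa (m)$. This number is $\kappa (m)/4$ up to a bounded error.\medskip

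\noindent (b) By Lemma \ref{ladder}.(c) again,
$$\Delta (x,y)\cap A_w=^*\{ d_{4i+1},d_{4i+3}\mid i=i^t_j\mbox{ for some }j\mbox{ with }\sigma (u)(j)\not=\sigma (v)(j)\} .$$
\noindent (c) Let $k:=\min M$. It is even and smaller than $\min M'$. By (L1), $\delta (x,y)=d_k$, $s_{d_k}=w\vert d_k=x\vert d_k$ and $y\vert (d_k+1)=w\vert (d_k+1)$. Let $n\in\Delta (x,y)\setminus\{ d_k\}$. By Lemma \ref{ladder}.(b), either $n\in D(M)$, or $n\in D(N)$ for some $N$ with $\min N>k$. So $s_n$ extends $w\vert (d_k+1)$, by (L2) in the first case and by Lemma \ref{ladder}.(a) in the second. This proves (T1).

For (T2), we apply Lemma \ref{T2}. Its assumption holds at $z=w$ by (a), and at the other points of $Z(x,y)$ by Lemma \ref{ladder}.(d).\eop

\head{Cycles}

The next lemma is the heart of the proof. It allows arbitrary pairs $(\psi ,t)$, although only one $t$ for each $\psi$ will be used to define edges.

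\begin{lem} \label{cycle} Let $x_0,\dots ,x_p$ be in $2^\omega$, with $x_p=x_0$, and $I\subseteq p$ be nonempty. Assume that\smallskip

- if $a\in p\setminus I$, then $(x_a,x_{a+1})\in\Gz$,\smallskip

- if $a\in I$, then $x_a$ and $x_{a+1}$ are distinct points of $J_{\psi_a,t_a}[V]$, where $\psi_a\in {\cal L}$ and $t_a\in 2^\omega$.\smallskip

\noindent Then there is $b\in I$ such that, for each $a<p$, the set $\Delta (x_a,x_{a+1})\cap W_{\psi_b,t_b}$ is finite unless $a\in I$, $w_{\psi_a}=w_{\psi_b}$ and $t_a=t_b$.\end{lem}

\pf{Proof.} We write $w_a$, $\kappa_a$ for $w_{\psi_a}$, $\kappa_{\psi_a}$. The relation ``$\kappa_a-\kappa_{a'}$ tends to $+\infty$'' is irreflexive and transitive on the finite set $I$. So there is $b\in I$ such that $\kappa_b-\kappa_a$ does not tend to $+\infty$ for any $a\in I$. Put $w:=w_b$, and say that $x$ is {\bf regular} if $c_w(x,.)-\kappa_b/4$ is bounded. By Lemma \ref{code}.(a), $x_b$ is regular.\medskip

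\noindent {\bf Claim} {\it If $x_a$ is regular, then so is $x_{a+1}$. Moreover, either $\Delta (x_a,x_{a+1})\cap A_w$ is finite, or $a\in I$, $w_a=w$ and $\kappa_a-\kappa_b$ is bounded.}\medskip

If $w\notin Z(x_a,x_{a+1})$, then Lemma \ref{Z}.(a) gives the claim. So assume that $w\in Z(x_a,x_{a+1})$. Then $a\in I$, by Lemma \ref{Z}.(c).

Suppose that $w_a\not= w$. By Lemma \ref{ladder}.(d) applied to $\psi_a$, the function $c_w(x_a,.)-\kappa_a$ is bounded below. As $x_a$ is regular, so is $\kappa_b/4-\kappa_a$. Then $\kappa_b-\kappa_a=3\kappa_b/4+(\kappa_b/4-\kappa_a)$ tends to $+\infty$, which contradicts the choice of $b$.

Thus $w_a=w$. By Lemma \ref{code}.(a), $c_w(x_a,.)-\kappa_a/4$ and $c_w(x_{a+1},.)-\kappa_a/4$ are bounded. So $\kappa_a-\kappa_b$ is bounded and $x_{a+1}$ is regular.\hfill$\diamond$\medskip

Going around the closed path from $x_b$, we see that all the $x_a$ are regular. Now assume that $\Delta (x_a,x_{a+1})\cap W_{\psi_b,t_b}$ is infinite. As $W_{\psi_b,t_b}\subseteq A_w$, the claim shows that $a\in I$, $w_a=w$ and $\kappa_a-\kappa_b$ is bounded. By Lemma \ref{code}.(b), $W_{\psi_a,t_a}\cap W_{\psi_b,t_b}$ is infinite. For each $n$ in this intersection, there are $i\in S_{t_a}$ and $i'\in S_{t_b}$ with
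$$\kappa_a(n)\in\{ 4i+1,4i+3\}\quad\mbox{ and }\quad\kappa_b(n)\in\{ 4i'+1,4i'+3\} .$$
This gives infinitely many pairs $(i,i')\in S_{t_a}\times S_{t_b}$ with $\vert i-i'\vert$ bounded. By $(**)$, $t_a=t_b$.\eop

\begin{cor} \label{unique} If $J_{\psi ,t}[V]$ and $J_{\psi',t'}[V]$ have two points in common, then $w_\psi =w_{\psi'}$ and $t=t'$.\end{cor}

\pf{Proof.} Let $x\not= y$ be common points. We apply Lemma \ref{cycle} to the path $x,y,x$, using $(\psi ,t)$ for the first step and $(\psi',t')$ for the second. By Lemma \ref{code}.(b), $\Delta (x,y)\cap W_{\psi_b,t_b}$ is infinite. So both steps have the center and the parameter of step $b$.\eop

\head{The graphs $\GG_K$}

\pf{Notation.} We fix a Borel injection $\tau\! :\! {\cal L}\to 2^\omega$, and set $J_\psi :=J_{\psi ,\tau (\psi )}$. For each graph $K\subseteq\KK$, we define
$$\GG_K:=\Gz\cup\big\{\big( J_\psi (u),J_\psi (v)\big)\mid\psi\in {\cal L}\ \wedge\ (u,v)\in K\big\} .$$
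Note that $\GG_\emptyset =\Gz$ and $\GG_K\subseteq\GG_\KK$.

\begin{prop} \label{graph} (a) The map $(\psi ,u,v)\mapsto\big( J_\psi (u),J_\psi (v)\big)$ is a Borel injection from ${\cal L}\times\KK$ onto $\GG_\KK\setminus\Gz$.\smallskip

\noindent (b) Each $J_\psi$ is an injective continuous reduction of $K$ to $\GG_K$.\smallskip

\noindent (c) Each cycle of $\GG_K$ lies in $J_\psi [V]$ for some $\psi\in {\cal L}$.\smallskip

\noindent (d) Each edge of $\GG_\KK$ is tame in at least one direction.\end{prop}

\pf{Proof.} By Lemma \ref{code}.(b), $J_\psi$ is injective, and two distinct points of its range differ infinitely often, so they are not adjacent in $\Gz$. By Corollary \ref{unique} and the injectivity of $\tau$, the sets $J_\psi [V]$ and $J_{\psi'}[V]$ share at most one point if $\psi\not=\psi'$. This gives (a) and (b). Part (d) comes from Lemma \ref{code}.(c).

For (c), consider a cycle of $\GG_K$. As $\Gz$ is acyclic, some edge of the cycle is not in $\Gz$. By (a), each such edge belongs to a unique ladder $\psi_a$. We apply Lemma \ref{cycle} with $t_a:=\tau (\psi_a)$, and put $\psi :=\psi_b$, $W:=W_{\psi_b,t_b}$. As $\tau$ is injective, the endpoints of any edge of the cycle which does not belong to $\psi$ agree on all but finitely many elements of $W$.

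Suppose that there is such an edge, and take a maximal subpath of the cycle made of such edges. It is a proper subpath, since at least one edge belongs to $\psi$. So its endpoints are distinct points of $J_\psi [V]$, and they agree on all but finitely many elements of $W$. This contradicts Lemma \ref{code}.(b). Thus all the edges of the cycle belong to $\psi$.\eop

\section{Rigidity}

\pf{Proof of Theorem \ref{general}.} (1) This follows from Proposition \ref{graph}.(a), and from the Lusin-Souslin theorem in the Borel case (15.2 in [K]).\medskip

\noindent (2) We apply parts (b) and (c) of Proposition \ref{graph}.\medskip

\noindent (3) Let $f$ be a Borel reduction of $F$ to $\GG_K$. Theorem \ref{KST} gives a continuous homomorphism $h$ from $\Gz$ into $F$. By Proposition \ref{graph}.(d), $\varphi :=f\circ h$ is a tame map. Theorem \ref{find}, with $\varphi':=\varphi$, gives $\theta$ continuous such that $\psi :=\varphi\circ\theta$ is a ladder. We define
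$$e(v):=(h\circ\theta )\big( M(\tau (\psi ),v)\big) .$$
This map is continuous, and $f\circ e=J_\psi$. So $e$ is injective. As $f$ and $J_\psi$ are reductions,
$$\big( e(u),e(v)\big)\in F\ \Leftrightarrow\ \big( J_\psi (u),J_\psi (v)\big)\in\GG_K\ \Leftrightarrow\ (u,v)\in K.$$

\noindent (4) Let $f$ be a Borel reduction of $F$ to $\GG_K$, and $g$ be a Borel homomorphism from $F$ into $\GG_K$. Suppose that $B:=\{ x\in X\mid f(x)\not= g(x)\}$ is not $F$-small. Theorem \ref{KST} gives a continuous homomorphism $h\! :\! 2^\omega\to X$ from $\Gz$ into $F\cap B^2$. It takes values in $B$, since $\Gz$ has no isolated vertex. We apply Theorem \ref{find} to the tame maps $\varphi :=f\circ h$ and $\varphi':=g\circ h$. This gives $\theta$, $\psi$ and $\psi'$. As $h\big(\theta (\emptyset )\big)\in B$, we have
$$\psi (\emptyset )\not=\psi'(\emptyset ).$$
Choose $(u,v)\in K$ such that the color of $u$ is smaller than that of $v$. Put $t:=\tau (\psi )$, $M:=M(t,u)$ and $M':=M(t,v)$. The pair $\big(\psi (M),\psi (M')\big) =\big( J_\psi (u),J_\psi (v)\big)$ is in $\GG_K$. As $f$ is a reduction, $\big( h(\theta (M)),h(\theta (M'))\big)\in F$. As $g$ is a homomorphism,
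$$\big(\psi'(M),\psi'(M')\big)\in\GG_K.$$
In particular, this pair is tame in one direction. Now $\min M$ and $\min M'$ are even, $\min M<\min M'$, and $\min M^-$ is odd. So alternative (ii) of Theorem \ref{find} fails, and $\psi'$ is a ladder.

The points $\psi'(M)$ and $\psi'(M')$ are $J_{\psi',t}(u)$ and $J_{\psi',t}(v)$. They differ infinitely often, so they are not adjacent in $\Gz$. Hence they both belong to $J_{\psi''}[V]$ for some ladder $\psi''$. Corollary \ref{unique} gives $w_{\psi'}=w_{\psi''}$ and $t=\tau (\psi'')$. The second equality means that $\psi''=\psi$. So the first one says that $\psi'(\emptyset )=\psi (\emptyset )$, which is the desired contradiction.\eop

\pf{Proof of Theorem \ref{main}.} We take $\GG :=\GG_K$, where $K\subseteq\KK$ has exactly one edge, and apply parts (1), (2) and (4) of Theorem \ref{general}.\eop

\section{Bases and complexity}

\head{Below the graph $\GG$}

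We need the standard fact that $\Gz$ contains perfectly many disjoint copies of itself.

\begin{lem} \label{copies} There is a continuous injection $(t,\alpha )\mapsto h_t(\alpha )$ from $2^\omega\times 2^\omega$ into $2^\omega$ such that each $h_t$ is a homomorphism from $\Gz$ into $\Gz$.\end{lem}

\pf{Proof.} We choose $v_r\in 2^{<\omega}$, for each nonempty $r\in 2^{<\omega}$, by induction on $\vert r\vert$. If $\vert r\vert =k+1$, then we choose $v_r$ so that the concatenation
$$r(0)\ v_{r\vert 1}\ s_k(0)\ \dots\ r(k-1)\ v_{r\vert k}\ s_k(k-1)\ r(k)\ v_r$$
is one of the $s_m$. We then set $h_t(\alpha ):=t(0)\ v_{t\vert 1}\ \alpha (0)\ t(1)\ v_{t\vert 2}\ \alpha (1)\dots$ The choice of $v_{t\vert (k+1)}$ ensures that $h_t$ sends the edges $(s_k0\gamma ,s_k1\gamma )$ to edges of $\Gz$. Reading $h_t(\alpha )$ from left to right, we recover successively $t(0),\alpha (0),t(1),\alpha (1),\dots$\eop

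\pf{Proof of Corollary \ref{below}.} We only use the property in Theorem \ref{main} and the inclusion $\Gz\subseteq\GG$. So the proof applies to $\GG_K$ for any $K\not=\emptyset$. We set $C_t:=h_t[2^\omega ]$. These sets are compact and pairwise disjoint, and $\GG\vert C_t$ is large by Theorem \ref{KST}.\medskip

\noindent (a) Let $f$ be a Borel reduction of $F$ to $\GG$, and $g$ be a Borel homomorphism from $F$ into $\Gz$. Fix $t\not= t'$. By Theorem \ref{main}, $f$ agrees with both $h_t\circ g$ and $h_{t'}\circ g$ outside an $F$-small set. These two maps have disjoint ranges, so $F$ is not large.\medskip

\noindent (b) Let $f$ be a Borel reduction of $F$ to $\GG$, and $U$ be the union of the $N_s$ for which $f^{-1}(N_s)$ is $F$-small. Then $f^{-1}(U)$ is $F$-small. The fibers of $f$ contain no edge and $F$ is large, so at least two points are outside $U$. This gives disjoint sets $N_s$, $N_{s'}$ such that neither $B:=f^{-1}(N_s)$ nor $B':=f^{-1}(N_{s'})$ is $F$-small. If $h$ were a Borel homomorphism from $F$ into $F\vert B$, then $f\circ h$ would differ from $f$ at each point of $B'$. This would contradict Theorem \ref{main}.\medskip

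\noindent (c) Borel reductions of $F$ to $\GG\vert C_t$ and $\GG\vert C_{t'}$ are reductions to $\GG$ which differ everywhere. So $F$ is not large.\medskip

\noindent (d) The set $C_P$ is an injective continuous image of $P\times 2^\omega$, so it is Borel. If $P\subseteq Q$, then the inclusion map is a homomorphism. Conversely, let $g$ be a Borel homomorphism from $\GG\vert C_P$ into $\GG\vert C_Q$, and $t\in P$. As $C_t$ is not $\GG$-small, $g$ fixes some point of $C_t$. So $C_t$ meets $C_Q$, and $t\in Q$.\eop

\head{The basis problem}

\pf{Notation.} For $E\subseteq 2^\omega$, let $K(E)\subseteq\KK$ be the acyclic graph whose edges join $(0,\gamma )$ and $(1,\gamma )$, for $\gamma\in E$. Note that $E$ is a continuous preimage of $K(E)$.\bigskip

\pf{Proof of Corollary \ref{nobasis}.} The argument is the same for the four classes.\medskip

\noindent (a) Let $F\in {\cal B}$ be such that $F\leq\GG$, and $B$ be given by Corollary \ref{below}.(b). With a finer Polish topology on $B$, the graph $F\vert B$ is in $\cal C$, and $F\vert B\sqsubseteq_cF$. Choose $F'\in {\cal B}$ with $F'\leq F\vert B$. Then $F'\leq F$, and $F'\not= F$ since $F\not\leq_BF\vert B$.\medskip

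\noindent (b) Each $\GG\vert C_t$ is in $\cal C$. By Corollary \ref{below}.(c), no member of $\cal B$ is below two of these graphs.\medskip

\noindent (c) Let $E$ be Borel and not $\bormxi$. By Theorem \ref{general}, $\GG_{K(E)}$ is in $\cal C$. Let $F\in {\cal B}$ be below it. If we refine the Polish topology of the space of $F$, then $F$ remains large, analytic and Borel reducible to $\GG_{K(E)}$. So Theorem \ref{general}.(3) gives $K(E)\sqsubseteq_cF$ for each such topology. Thus $F$ is not $\bormxi$ for any of them.\medskip

\noindent (d) We argue as in (c), with $E$ analytic and not Borel.\eop

\head{Complexity}

\pf{Proof of Theorem \ref{complete}.} There is a Borel set $R\subseteq (2^\omega )^3$ such that $p\in P$ if and only if there is $q\in 2^\omega$ with $R_{p,q}=\emptyset$. We define a graph $H_p$ on $2^\omega\times 2^\omega$ by
$$\big( (q,x),(q',y)\big)\in H_p\ \Leftrightarrow\ q=q'\ \wedge\ (x,y)\in\GG_{K(R_{p,q})}.$$
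By Proposition \ref{graph}.(a), the points $u,v$ are Borel functions of the edge $\big( J_\psi (u),J_\psi (v)\big)$. So $H$ is Borel. By Theorem \ref{general}, each $H_p$ is large and acyclic.

If $R_{p,q}=\emptyset$, then $\GG_{K(R_{p,q})}=\Gz$, and $x\mapsto (q,x)$ witnesses that $\Gz\sqsubseteq_cH_p$.

Conversely, let $(f_0,f_1)$ be a Borel reduction of $\Gz$ to $H_p$. The map $f_0$ is constant on each connected component of $\Gz$, so it is invariant under finite changes. By the topological zero-one law (8.47 in [K]), it takes a constant value $q$ on a comeager Borel set $Y$. Then $f_1$ reduces the large graph $\Gz\vert Y$ to $\GG_{K(R_{p,q})}$. As Corollary \ref{below}.(a) holds for $\GG_K$ whenever $K\not=\emptyset$, we must have $R_{p,q}=\emptyset$. Thus $p\in P$.\eop

We have not determined the least Borel class containing a counterexample to Lecomte's question. By Theorem \ref{Lec}, there is none in the class $F_\sigma$.\bigskip

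\pf{Question.} Is there a large $G_\delta$ acyclic graph to which $\Gz$ is not Borel reducible?

\section{References}

\noindent [A-K]\ \ S. Adams and A. S. Kechris, Linear algebraic groups and countable Borel equivalence relations, {\it J. Amer. Math. Soc.} 13 (2000), 909-943

\noindent [D-M]\ \ B. Dushnik and E. W. Miller, Concerning similarity transformations of linearly ordered sets, {\it Bull. Amer. Math. Soc.} 46 (1940), 322-326

\noindent [H-S]\ \ H. Horowitz and S. Shelah, A Borel maximal eventually different family, {\it Ann. Pure Appl. Logic} 175 (2024)

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, On minimal non-potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

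\noindent [L2]\ \ D. Lecomte, Acyclicity and reduction, arXiv:1607.04010 (we follow the numbering of this version)

\noindent [L-M]\ \ D. Lecomte and B. D. Miller, Basis theorems for non-potentially closed sets and graphs of uncountable Borel chromatic number, {\it J. Math. Log.} 8 (2008)

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Analytic digraphs of uncountable Borel chromatic number under injective definable homomorphism, arXiv:1811.04738

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), 225-249

\end{document}
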